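\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ex}{\mathcal{E}_x}
\newcommand{\Ev}{\mathcal{E}_v}
\newcommand{\Ccor}{\mathcal{C}}
\newcommand{\Hmod}{\mathcal{H}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\Rev}{\mathsf{R}}
\newcommand{\Exp}{\mathrm{Exp}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Law}{Law}

\title{Conditioning on Acceptance: A short proof of square-root
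acceleration for Metropolis-adjusted kinetic Langevin Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bou-Rabee's accelerated mixing theorem for the
OBABO discretization of kinetic Langevin dynamics, adjusted with Neal's
non-reversibly updated uniform. The hypotheses and the bound, including
its logarithmic factors, are unchanged. Two observations account for the
simplification. First, the change of Lu's transport corrector over a
velocity Verlet step can be bounded from the endpoints of the step alone:
one exchanges their Brenier images and compares the extra transport cost
with a mutual information. Second, the resulting entropy decay survives
any change in the law of the noise, at a price proportional to the
relative entropy of that change. It therefore applies to the adjusted
chain conditioned to make no rejection, whose moments are controlled by
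invariance. The proof needs no differentiation of the Wasserstein
distance, no regularization, no drift estimate and no comparison chain.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a density proportional to $e^{-U}$ on $\R^d$, where the
eigenvalues of $\nabla^2U$ lie in $[m,L]$, and let $\kappa=L/m$. At
friction of order $\sqrt m$, the kinetic Langevin diffusion for this
target relaxes in a time of order $m^{-1/2}$ \cite{CLW23,Lu26}. An
integrator with step size of order $L^{-1/2}$ covers that time in about
$\sqrt\kappa$ steps. Bou-Rabee \cite{BR26} turned this count into a
mixing theorem for a Metropolis-adjusted integrator, assuming a Lipschitz
Hessian and a warm start. The purpose of this paper is to prove the same
theorem by a much shorter route.

\subsection{The sampler and the main result}

A step of OBABO is a velocity Verlet step of size $h$ placed between two
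partial refreshments of the velocity. In the adjusted chain the steps are
grouped into epochs of length $E$. Each epoch begins with an exponential
threshold $\ell$. A Verlet move is accepted when its energy error is less
than $\ell$, and that error is then subtracted from $\ell$, following Neal
\cite{Nea20}. Otherwise the velocity is reversed.

Suppose that $\nabla^2U$ is $L_H$-Lipschitz and that the initial density
with respect to equilibrium has $L^2$ norm $M_2$. Theorem~\ref{thm:main},
which is \cite[Theorem~1]{BR26}, states that
\[
O\Big(\Lambda^{3/2}\big(\sqrt{\kappa D}+\sqrt{l_H}\,D^{3/4}\big)
\log(2/\varepsilon)\Big)
\]
gradient evaluations suffice for total variation error $\varepsilon$. Here
$D=d+\log(M_2/\varepsilon)$, $l_H=L_Hm^{-3/2}$ and
$\Lambda=\log(2+\kappa+l_H+D)$.

\subsection{Ingredients of the proof}

As in \cite{BR26}, we follow a linear combination of relative entropy and
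Lu's corrector $\Ccor=\E\langle v,X-T(X)\rangle$. In this expression
$(X,v)$ is the current state and $T$ is the optimal transport map from the
law of $X$ to the target. There are four ingredients.

\emph{(a) An entropy inequality for couplings.} A coupling of two
densities with small mutual information cannot be nearly optimal for the
quadratic cost. Proposition~\ref{prop:coupling} is a quantitative form of
this known fact. Its proof is one integration by parts along the heat
flow.

\emph{(b) Exchanging the Brenier images.} Let $X_0,X_1$ be the positions
before and after a Verlet step, and let $Y_0,Y_1$ be their images under
the respective optimal maps. The only difficult term in the increment of
$\Ccor$ is $\E\langle X_1-X_0,Y_1-Y_0\rangle$. Twice this term is the extra
cost of pairing $X_0$ with $Y_1$ and $X_1$ with $Y_0$. Both new pairs have
mutual information at most $I(X_0;X_1)$, so (a) bounds the extra cost from
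below. Only the laws at the two ends of the step appear
(Proposition~\ref{prop:verlet}).

\emph{(c) Entropy decay with arbitrary noise.} By Gaussian
hypercontractivity, a refreshment dissipates velocity entropy even when
its noise is neither Gaussian nor independent of the state. The loss is
proportional to the conditional relative entropy of the noise, and these
losses add up by the chain rule. Together with (b) this gives
Theorem~\ref{thm:KL}, which holds for every joint law of the initial state
and the noises.

\emph{(d) Conditioning on acceptance.} Given that an epoch contains no
rejection, the adjusted chain is unadjusted OBABO driven by conditioned
noise. If this event is likely, the conditioning costs little relative
entropy and at most doubles the expectation of any nonnegative random
variable. Hence the only moments we need are those of the adjusted chain,
and these follow from invariance and the warm start.

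\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

A single random variable $\Sigma$, defined in \eqref{eq:Sigma}, dominates
both the energy error accumulated during an epoch and the discretization
error in Theorem~\ref{thm:KL}. We choose $h$ so that $\E\Sigma$ is a small
constant for every warm initial law. Then a rejection is unlikely, and by
(c) and (d) one epoch of duration of order $\Lambda/\sqrt m$ brings every
warm law within total variation distance $1/8$ of equilibrium. We apply
this to the normalized positive and negative parts of the difference
between the current law and equilibrium. These are warm as long as the
error exceeds $\varepsilon$, so until then each epoch divides the error by
at least four.

\subsection{Relation to the literature}

\emph{The original proof.} From \cite{BR26} we take the plan of using Lu's
functional for OBABO, the telescoping formula for the energy error with
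its summation by parts, and the dilation argument for \eqref{eq:expH}. The
invariance of the sampler is due to Neal \cite{Nea20}. All of these are
proved again below. In \cite{BR26} the corrector is controlled by a
second-order expansion of the Wasserstein distance along the free flight.
That requires Alexandrov Hessians, the Monge--Amp\`ere equation, a
regularization, and a separate inequality for the entropy inside the
flight (Sections~3, 4.3, 4.4 and Appendix~A there). Ingredients (a) and (b)
replace this part. The passage to the adjusted chain in
\cite[Sections~5.2--5.4]{BR26} uses a maximal coupling of noise blocks, a
drift estimate for a stopped chain, and a second hypocoercivity argument
for a comparison chain. Ingredients (c) and (d) replace that part.

\emph{Later work on adjusted samplers.} Oberd\"orster \cite{Obe26} builds
on the entropy argument of \cite{BR26} to obtain dimension dependence
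$d^{1/4}$ for the same chain, from suitable starts, when the Hessian is
Lipschitz in the Frobenius norm. Bou-Rabee \cite{BR26b} treats adjusted
randomized Hamiltonian Monte Carlo. That paper already avoids point
starts, by applying an entropy estimate to a conditioned Gibbs law. It
concludes by a conductance argument for reversible chains, and it retains
the free-transport inequality of \cite{BR26} and a regularization step.

\emph{Entropic hypocoercivity.} The corrector and its comparison with
relative entropy are due to Lu \cite{Lu26}. Li and Lu \cite{LL26a,LL26b}
extended the method to controlled kinetic equations, with a quadratic
penalty for the control. Theorem~\ref{thm:KL} is a discrete analogue in
which the relative entropy of the noise is the penalty. As $h\to0$,
Proposition~\ref{prop:verlet} formally becomes their differential
inequality for the corrector \cite{LL26b}, in the case of Hamiltonian flow
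in a convex potential.

\emph{Functional inequalities.} Under additional hypotheses on the
marginals, Proposition~\ref{prop:coupling} follows from the
Benamou--Brenier formula for the entropic transport cost
\cite{CGP16,GLR17,GT20} by discarding the Fisher information. We prove it
directly, combining the integral maximum principle for the heat equation
\cite{Aro67,Gri94} with Hamilton--Jacobi duality as in \cite{BGL01}. The
translation of hypercontractivity into an entropy inequality in
Lemma~\ref{lem:OU} is also a known duality; see \cite{CCE09} and, for
unperturbed noise, \cite{Sal26}.

\subsection{Organization}

Section~\ref{sec:setting} describes the sampler, states the two theorems
and lists the classical results we use. Section~\ref{sec:entropy} contains
ingredient (a). Section~\ref{sec:hypo} contains (b), (c) and the proof of
Theorem~\ref{thm:KL}. Section~\ref{sec:epoch} carries out (d), and
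Section~\ref{sec:proofmain} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:discussion} comments on the scope of the argument.

\section{Setting and main results}\label{sec:setting}

\subsection{Notation and assumptions}

Throughout, $U\in C^2(\R^d)$ satisfies the following for all $x,y$, with
constants $0<m\le L$ and $L_H\ge0$.
\begin{itemize}
\item[(A1)] The eigenvalues of $\nabla^2U(x)$ lie in $[m,L]$.
\item[(A2)] $\|\nabla^2U(x)-\nabla^2U(y)\|\le L_H|x-y|$ in operator norm.
\end{itemize}
For $z=(x,v)\in\R^{2d}$ let $H(z)=U(x)-\min U+\frac12|v|^2$. The
equilibrium law $\mu\propto e^{-H}$ is the product of
$\mu_x\propto e^{-U}$ and the standard Gaussian law $\varphi$. Given a step
size $h>0$, set
\[
\kappa=L/m,\qquad l_H=L_Hm^{-3/2},\qquad \bar h=h\sqrt L,\qquad
r=e^{-\sqrt m\,h},\qquad\sigma=\sqrt{1-r^2}.
\]
We write $\KL$ for relative entropy, $I(X;Y)$ for mutual information, $W_2$
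for the quadratic Wasserstein distance, and
$\TV(p,q)=\sup_A|p(A)-q(A)|$. The differential entropy of a law or random
vector with density $\rho$ is $\Sh=-\int\rho\log\rho$. The image of a law
$p$ under a map or kernel $Q$ is $pQ$.

\subsection{OBABO}

At friction $2\sqrt m$, the Ornstein--Uhlenbeck half-step with noise
$\xi\in\R^d$ is the map $O^\xi(x,v)=(x,rv+\sigma\xi)$. The velocity Verlet
map $\Phi$ acts on $w=(x,v)$ by
\begin{equation}\label{eq:verlet}
V=v-\tfrac h2\nabla U(x),\qquad x'=x+hV,\qquad
\Phi(w)=\big(x',\,V-\tfrac h2\nabla U(x')\big).
\end{equation}
It is a composition of three Lipschitz shears, so it is a Lipschitz
bijection that preserves volume. With $\Rev(x,v)=(x,-v)$, the map
$\Rev\circ\Phi$ is an involution. The OBABO recursion is
\begin{equation}\label{eq:obabo}
W_k=O^{\xi_k}(Z_k),\qquad Z_{k+1}=O^{\xi_k'}(\Phi(W_k)).
\end{equation}
Let $\Delta H=H\circ\Phi-H$. All discretization errors will be measured by
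\begin{equation}\label{eq:Sigma}
\Sigma(w_0,\dots,w_{n-1})=\bar h^2\max_{k<n}H(w_k)
+L_Hh^3\sum_{k<n}H(w_k)^{3/2}.
\end{equation}

\begin{lemma}[Accumulated energy error]\label{lem:energy}
Let $\bar h\le\frac12$. Then $|V|^2\le4H(w)$ in \eqref{eq:verlet}.
Moreover, if $w_{k+1}$ and $\Phi(w_k)$ have the same position for every
$k<n-1$, and $0\le a_0\le\dots\le a_{n-1}\le1$, then
\[
\sum_{k<n}a_k\,\Delta H(w_k)\le\Sigma(w_0,\dots,w_{n-1}).
\]
\end{lemma}

\begin{proof}
By (A1), $|\nabla U(x)|^2\le2L(U(x)-\min U)\le2LH(w)$. Therefore
\begin{gather*}
|V|\le(1+\bar h/2)\sqrt{2H(w)}\le2\sqrt{H(w)},\\
h|\nabla U(x')|\le h|\nabla U(x)|+\bar h^2|V|
\le(\sqrt2+1)\,\bar h\sqrt{H(w)}.
\end{gather*}
So the function $G=\frac{h^2}8|\nabla U|^2$ satisfies
$G(x')\le\bar h^2H(w)$. Put $\phi(t)=U(x+thV)$. Expanding the initial and
final kinetic energies around $V$ gives $\Delta H(w)=G(x')-G(x)+\tau$,
where
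\[
\tau=\phi(1)-\phi(0)-\tfrac12\big(\phi'(0)+\phi'(1)\big)
=\int_0^1\big(\tfrac12-t\big)\big(\phi''(t)-\phi''(\tfrac12)\big)\,\dd t .
\]
By (A2), $|\tau|\le\frac1{12}L_Hh^3|V|^3\le L_Hh^3H(w)^{3/2}$, which
accounts for the sum in \eqref{eq:Sigma}. Now let $x_k$ be the position of
$w_k$, and $x_n$ that of $\Phi(w_{n-1})$. Since $G\ge0$ and the weights are
nondecreasing, summation by parts gives
$\sum_{k<n}a_k(G(x_{k+1})-G(x_k))\le G(x_n)\le\bar h^2H(w_{n-1})$.
\end{proof}

\subsection{The adjusted chain}

\begin{definition}[One epoch]\label{def:epoch}
Let $E\ge1$ be an integer. Independently of each other and of the initial
state $\hat Z_0$, draw $\ell_0\sim\Exp(1)$ and $\xi_k,\xi_k'\sim\varphi$ for
$0\le k<E$. For each such $k$ put $\hat W_k=O^{\xi_k}(\hat Z_k)$ and
\[
(\hat Z_{k+1},\ell_{k+1})=
\begin{cases}
\big(O^{\xi_k'}(\Phi(\hat W_k)),\ \ell_k-\Delta H(\hat W_k)\big)
&\text{if }\ell_k>\Delta H(\hat W_k)\quad\text{(acceptance)},\\[2pt]
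\big(O^{\xi_k'}(\Rev(\hat W_k)),\ \ell_k\big)
&\text{otherwise}\quad\text{(rejection)}.
\end{cases}
\]
The transition kernel from $\hat Z_0$ to $\hat Z_E$ is denoted by $P$.
\end{definition}

If the gradient at the current position is stored, $N$ epochs cost $NE+1$
gradient evaluations.

\begin{lemma}[Invariance]\label{lem:invariance}
The half-steps and the accept/reject update each preserve
$\bar\mu=\mu\otimes\Exp(1)$. In particular $\mu P=\mu$.
\end{lemma}

\begin{proof}
A half-step changes only the velocity and preserves $\varphi$. The map
\[
(w,\ell)\mapsto\big(\Rev(\Phi(w)),\,\ell-\Delta H(w)\big)
\]
is a volume-preserving involution of $\R^{2d}\times\R$ that conserves
$H(w)+\ell$. The acceptance region consists of the points whose last
coordinate is positive both before and after this map, so it is mapped
onto itself. Applying the map on that region and the identity elsewhere
therefore preserves $\bar\mu\propto e^{-H(w)-\ell}1_{\{\ell>0\}}$. The
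accept/reject update is this operation followed by $\Rev$, which also
preserves $\bar\mu$.
\end{proof}

\subsection{Main results}

\begin{mainthm}[Mixing of the adjusted chain; Bou-Rabee \cite{BR26}]
\label{thm:main}
There is an absolute constant $C_0$ with the following property. Suppose
that (A1) and (A2) hold, that $0<\varepsilon<1$, and that $\nu$ is a law on
$\R^{2d}$ for which $M_2=\|\dd\nu/\dd\mu\|_{L^2(\mu)}$ is finite. Define
\[
D=d+\log(M_2/\varepsilon),\qquad\Lambda=\log(2+\kappa+l_H+D),\qquad
N=\lceil\log(2/\varepsilon)/\log4\rceil .
\]
Then $\bar h$ and $E$ can be chosen, as functions of $\kappa$, $l_H$, $d$,
$M_2$ and $\varepsilon$ alone, so that $\TV(\nu P^N,\mu)\le\varepsilon$ and
\[
NE\le C_0\,\Lambda^{3/2}\big(\sqrt{\kappa D}+\sqrt{l_H}\,D^{3/4}\big)
\log(2/\varepsilon).
\]
\end{mainthm}

We deduce it from the next estimate. The usual unadjusted chain is the
case $c=0$.

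\begin{mainthm}[Entropy decay with arbitrary noise]\label{thm:KL}
Suppose that (A1) and (A2) hold, $\bar h\le\frac12$ and $n\ge1$. Let
$(Z_0,\xi_0,\xi_0',\dots,\xi_{n-1},\xi_{n-1}')$ have any joint law $\QQ$.
Define $W_k$ and $Z_k$ by \eqref{eq:obabo}, and put $p_k=\Law(Z_k)$ and
$c=\KL(\QQ\,\|\,p_0\otimes\varphi^{\otimes2n})$. Then
\[
\KL(p_n\|\mu)\le2e^{-\sqrt m\,nh/64}\,\KL(p_0\|\mu)+4c
+11\,\E_\QQ\Sigma(W_0,\dots,W_{n-1}).
\]
\end{mainthm}

\subsection{Normalization and classical tools}

Let $x_*$ be the minimizer of $U$. Replacing $x$ by $\sqrt m(x-x_*)$ and $h$
by $\sqrt m\,h$ changes neither theorem. From now on we therefore take
$m=1$, $L=\kappa$, $L_H=l_H$ and $U(0)=\min U=0$. We also assume
$\bar h\le\frac12$. Then $h\le\frac12$, $1-r\le h$ and $\sigma^2\le2h$.
Convexity gives $H(z/2)\le H(z)/2$, so
$\int e^{-H/2}\le\int e^{-H(z/2)}\dd z=4^d\int e^{-H}$. In other words,
\begin{equation}\label{eq:expH}
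\int e^{H/2}\,\dd\mu\le4^d .
\end{equation}

We use the chain rule and data processing for relative entropy, Pinsker's
inequality $\TV\le\sqrt{\KL/2}$, and the following textbook facts.
\begin{itemize}
\item[(F1)] \emph{Gibbs' variational inequality.} If $\KL(p\|q)<\infty$,
$\psi\ge0$ and $\int\psi\,\dd q\le1$, then $\int\log\psi\,\dd p$ is defined
in $[-\infty,\infty)$ and is at most $\KL(p\|q)$.

\item[(F2)] \emph{Brenier's theorem and Talagrand's inequality}
\cite{Bre91,OV00}. If $\KL(\alpha\|\mu_x)<\infty$, there is an
$\alpha$-a.e.\ unique map $T$ that pushes $\alpha$ to $\mu_x$ and satisfies
$\int|x-T(x)|^2\dd\alpha=W_2^2(\alpha,\mu_x)$. Moreover
$W_2^2(\alpha,\mu_x)\le2\KL(\alpha\|\mu_x)$.

\item[(F3)] \emph{The Hopf--Lax formula and Kantorovich duality}
\cite[Section~3.3]{Eva10}, \cite{BGL01,Vil03}. For bounded Lipschitz $f$,
let $f_0=f$ and $f_s(y)=\inf_x\{f(x)+|x-y|^2/(2s)\}$. This function is
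bounded and Lipschitz on $[0,\infty)\times\R^d$, and
$\partial_sf_s=-\frac12|\nabla f_s|^2$ almost everywhere. For $t>0$ and laws
$\alpha,\beta$ with finite second moments,
\[
\frac{W_2^2(\alpha,\beta)}{2t}
=\sup_f\Big\{\int f_t\,\dd\beta-\int f\,\dd\alpha\Big\}.
\]

\item[(F4)] \emph{Nelson's hypercontractivity} \cite{Nel73}. If
$F(u)=\int g(ru+\sigma\zeta)\,\varphi(\dd\zeta)$ and $q=1+r^{-2}$, then
$\|F\|_{L^q(\varphi)}\le\|g\|_{L^2(\varphi)}$.
\end{itemize}

\section{An entropy inequality for couplings}\label{sec:entropy}

\begin{proposition}\label{prop:coupling}
Let $X,Y$ be random vectors in $\R^d$ whose second moments, differential
entropies and mutual information are finite. For every $t>0$,
\[
\E|X-Y|^2-W_2^2(\Law X,\Law Y)\ge
t\big[\Sh(X)+\Sh(Y)-2I(X;Y)-d\log(2\pi t)\big].
\]
\end{proposition}

\begin{proof}
Let $a$, $b$ and $\rho$ be the densities of $X$, $Y$ and $(X,Y)$, and let
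$g_s(x)=(2\pi s)^{-d/2}e^{-|x|^2/(2s)}$. Take $f$ as in (F3), and put
$u_0=e^{-f}\sqrt a\in L^2(\R^d)$ and $u_s=g_s*u_0$. The curve $s\mapsto u_s$
is continuous in $L^2$, and for $s>0$ it is smooth with values in the
Sobolev space $H^2(\R^d)$. Hence $s\mapsto\int e^{2f_s}u_s^2$ is continuous
on $[0,t]$ and locally Lipschitz on $(0,t]$. It equals $1$ at $s=0$. For
almost every $s$, an integration by parts gives
\[
\frac{\dd}{\dd s}\int e^{2f_s}u_s^2
=\int e^{2f_s}\big(u_s\Delta u_s-u_s^2|\nabla f_s|^2\big)
=-\int e^{2f_s}\,|\nabla u_s+u_s\nabla f_s|^2\le0 .
\]
Thus $\|e^{f_t}u_t\|_{L^2}\le1$, and by the Cauchy--Schwarz inequality
\[
\iint e^{f_t(y)-f(x)}\sqrt{a(x)b(y)}\;g_t(y-x)\,\dd x\,\dd y
=\int\sqrt b\;e^{f_t}u_t\le1 .
\]
Call the integrand on the left $\psi(x,y)$. Jensen's inequality gives
$\E\log(\psi/\rho)(X,Y)\le0$, which reads
\[
\E f_t(Y)-\E f(X)\le I(X;Y)-\frac{\Sh(X)+\Sh(Y)}2
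+\frac{\E|X-Y|^2}{2t}+\frac d2\log(2\pi t).
\]
Take the supremum over $f$, using (F3), and multiply by $2t$.
\end{proof}

\section{Discrete entropic hypocoercivity with arbitrary noise}
\label{sec:hypo}

\subsection{Functionals}

Let $p$ be a law on $\R^{2d}$ with $\Ent(p):=\KL(p\|\mu)<\infty$. Let
$(X,v)\sim p$, let $\alpha=\Law(X)$, and let $T$ be the map of (F2). Define
\[
\Ex(p)=\KL(\alpha\|\mu_x),\qquad\Ev(p)=\KL(p\|\alpha\otimes\varphi),\qquad
\Ccor(p)=\E\langle v,X-T(X)\rangle .
\]
The chain rule gives $\Ent=\Ex+\Ev$. By (F1) and \eqref{eq:expH}, $H$ is
$p$-integrable. So $p$ has finite second moments, $\Sh(p)$ and $\Sh(X)$ are
finite, and
\begin{align}
\Ex(p)&=\E U(X)-\E U(T(X))-\Sh(X)+\Sh(\mu_x),\label{eq:Ex}\\
\Ev(p)&=\tfrac12\E|v|^2+\Sh(X)-\Sh(p)+\tfrac d2\log(2\pi).\label{eq:Ev}
\end{align}

\begin{lemma}\label{lem:static}
If $\zeta$ is a random vector with
$\KL(\Law(X,\zeta)\,\|\,\alpha\otimes\varphi)\le c<\infty$, then
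\[
\theta\,\E\langle\zeta,X-T(X)\rangle\le c+\theta^2\Ex(p)
\qquad\text{for all }\theta\in\R.
\]
\end{lemma}

\begin{proof}
Apply (F1) with
$\log\psi(x,u)=\theta\langle u,x-T(x)\rangle-\frac{\theta^2}2|x-T(x)|^2$,
and then (F2).
\end{proof}

Taking $\zeta=v$ and $\theta=\pm1$ shows that $|\Ccor|\le\Ent$. Our
Lyapunov functional is
\begin{equation}\label{eq:equiv}
\Hmod=15\,\Ent+\Ccor,\qquad\text{so that}\qquad
14\,\Ent\le\Hmod\le16\,\Ent .
\end{equation}

\subsection{The velocity Verlet step}

\begin{proposition}[Endpoint bound for the corrector]\label{prop:verlet}
Let $\Ent(p_0)<\infty$ and $p_1=p_0\Phi$. Then
$\Ent(p_1)=\Ent(p_0)+\E_{p_0}\Delta H<\infty$, and
\[
\Ccor(p_1)-\Ccor(p_0)\le
h\sum_{i=0,1}\big[\Ev(p_i)-\tfrac12\Ex(p_i)\big]+2h\bar h^2\,\E_{p_0}H .
\]
\end{proposition}

\begin{proof}
Since $\Phi$ is a Lipschitz bijection that preserves volume, $p_1$ has
finite second moments and $\Sh(p_1)=\Sh(p_0)$. This gives the first claim.

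Let $(X_0,v_0)\sim p_0$, $(X_1,v_1)=\Phi(X_0,v_0)$ and $V=(X_1-X_0)/h$. Then
$v_0=V+\frac h2\nabla U(X_0)$ and $v_1=V-\frac h2\nabla U(X_1)$. Let
$Y_i\sim\mu_x$ be the image of $X_i$ under the map of (F2) for
$\Law(X_i)$. From $\Ccor(p_i)=\E\langle v_i,X_i-Y_i\rangle$ we get
\begin{equation}\label{eq:increment}
\frac{\Ccor(p_1)-\Ccor(p_0)}h
=\E|V|^2-\frac{\E\langle X_1-X_0,Y_1-Y_0\rangle}{h^2}
-\frac12\sum_i\E\langle\nabla U(X_i),X_i-Y_i\rangle .
\end{equation}

\emph{The flight.} The bijection $(X_0,v_0)\mapsto(X_0,X_1)$ has Jacobian
$h^d$, so
\[
J:=I(X_0;X_1)=\Sh(X_0)+\Sh(X_1)-\Sh(p_0)-d\log h<\infty .
\]
The pair $(X_i,Y_{1-i})$ has the same marginals as the optimal pair
$(X_i,Y_i)$. Its mutual information is at most $J$, because $Y_{1-i}$ is a
function of $X_{1-i}$. Proposition~\ref{prop:coupling} with $t=h^2$
therefore gives
\begin{align*}
\frac{\E\langle X_1-X_0,Y_1-Y_0\rangle}{h^2}
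&=\frac1{2h^2}\sum_i\big[\E|X_i-Y_{1-i}|^2-\E|X_i-Y_i|^2\big]\\
&\ge\frac12\sum_i\big[\Sh(X_i)+\Sh(\mu_x)\big]-2J-d\log(2\pi h^2).
\end{align*}

\emph{The kicks.} By convexity of $U$ and \eqref{eq:Ex},
\[
\E\langle\nabla U(X_i),X_i-Y_i\rangle\ge\E U(X_i)-\E U(Y_i)
=\Ex(p_i)+\Sh(X_i)-\Sh(\mu_x).
\]

\emph{Combination.} Insert both bounds in \eqref{eq:increment}. The terms
$\Sh(\mu_x)$ cancel. Substituting the value of $J$ and then using
\eqref{eq:Ev}, we obtain
\begin{align*}
\frac{\Ccor(p_1)-\Ccor(p_0)}h+\frac12\sum_i\Ex(p_i)
&\le\E|V|^2+\Sh(X_0)+\Sh(X_1)-2\Sh(p_0)+d\log(2\pi)\\
&=\sum_i\Ev(p_i)+\E\big[|V|^2-\tfrac12|v_0|^2-\tfrac12|v_1|^2\big].
\end{align*}
The expression in the last bracket is at most
$\frac h2\langle V,\nabla U(X_1)-\nabla U(X_0)\rangle
\le\frac12\bar h^2|V|^2$, and $|V|^2\le4H(X_0,v_0)$ by
Lemma~\ref{lem:energy}.
\end{proof}

\subsection{The Ornstein--Uhlenbeck half-step}

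\begin{lemma}[A half-step with arbitrary noise]\label{lem:OU}
Let $(X,v)\sim p$ with $\Ent(p)<\infty$, and let $\xi$ be a random vector
with $\KL(\Law(X,v,\xi)\,\|\,p\otimes\varphi)\le c<\infty$. Let $p'$ be the
law of $(X,v')$, where $v'=rv+\sigma\xi$. Then $\Ent(p')<\infty$,
$\Ex(p')=\Ex(p)$, and
\[
\Hmod(p')-\Hmod(p)\le-h\big[\Ev(p)+\Ev(p')\big]+\tfrac h4\Ex(p)+47c .
\]
\end{lemma}

\begin{proof}
The position law $\alpha$ does not change, so neither do $\Ex$ and $T$. The
chain rule and data processing give $\Ev(p')\le\Ev(p)+c<\infty$.

\emph{Entropy.} Let $f$ be the density of $p'$ with respect to
$\alpha\otimes\varphi$, chosen so that $\int f(x,\cdot)\,\dd\varphi=1$ for
all $x$. Put
\[
F(x,u)=\int\sqrt{f(x,ru+\sigma\zeta)}\,\varphi(\dd\zeta)>0,\qquad
q=1+r^{-2}.
\]
By (F4), $F^q$ has integral at most $1$ under $\alpha\otimes\varphi$. By the
definition of $F$, the function $\sqrt{f(x,ru+\sigma\zeta)}/F(x,u)$ has
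integral $1$ under $p\otimes\varphi$. Two applications of (F1) give
\[
\tfrac12\Ev(p')=\E\log F(X,v)+\E\log\frac{\sqrt{f(X,v')}}{F(X,v)}
\le\frac{\Ev(p)}q+c .
\]
Here $2/q=1-\tanh h\le1-\frac23h$. Multiplying by $2(15+h)\le31$ yields
$(15+h)\Ev(p')\le(15-9h)\Ev(p)+31c$, that is,
\begin{equation}\label{eq:OUent}
15\big[\Ent(p')-\Ent(p)\big]\le-9h\,\Ev(p)-h\,\Ev(p')+31c .
\end{equation}

\emph{Corrector.} We have
$\Ccor(p')-\Ccor(p)=-(1-r)\Ccor(p)+\sigma\E\langle\xi,X-T(X)\rangle$. Apply
Lemma~\ref{lem:static} to $\zeta=v$ with $\theta=-1/8$, and to $\zeta=\xi$
with $\theta=\sigma/16$. This gives
\[
-\Ccor(p)\le8\Ev(p)+\tfrac18\Ex(p),\qquad
\sigma\E\langle\xi,X-T(X)\rangle\le16c+\tfrac{\sigma^2}{16}\Ex(p).
\]
Since $1-r\le h$ and $\sigma^2\le2h$, it follows that
$\Ccor(p')-\Ccor(p)\le8h\Ev(p)+\frac h4\Ex(p)+16c$. Add this to
\eqref{eq:OUent}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:KL}}

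We may assume that $\Ent(p_0)$ and $c$ are finite. Order the variables as
$Z_0,\xi_0,\xi_0',\xi_1,\dots$. Let $c_k$ be the expected relative entropy,
with respect to $\varphi$, of the conditional law of $\xi_k$ given the
earlier variables, and define $c_k'$ in the same way for $\xi_k'$. By the
chain rule, $\sum_{k<n}(c_k+c_k')=c$. The state entering a half-step is a
function of the earlier variables. By data processing,
Lemma~\ref{lem:OU} thus applies to the two half-steps of step $k$ with the
constants $c_k$ and $c_k'$. By induction, all the laws involved have finite
relative entropy with respect to $\mu$.

Add the bounds for the three stages of step $k$, given by
Lemma~\ref{lem:OU}, Proposition~\ref{prop:verlet} and Lemma~\ref{lem:OU}
again. The velocity entropies of $W_k$ and of $\Phi(W_k)$ cancel, and we
are left with
\begin{align*}
\Hmod(p_{k+1})-\Hmod(p_k)
&\le-h\sum_{j=k,k+1}\big[\Ev(p_j)+\tfrac14\Ex(p_j)\big]+e_k,\\
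e_k&=47(c_k+c_k')+\E_\QQ\big[15\,\Delta H(W_k)+2h\bar h^2H(W_k)\big].
\end{align*}
The sum over $j$ is at least $\frac14\Ent(p_k)\ge\frac1{64}\Hmod(p_k)$.
Hence $\Hmod(p_{k+1})\le(1-\frac h{64})\Hmod(p_k)+e_k$, and iteration gives
\[
\Hmod(p_n)\le e^{-nh/64}\,\Hmod(p_0)+\sum_{k<n}a_ke_k,\qquad
a_k=\big(1-\tfrac h{64}\big)^{n-1-k}.
\]
Write $\Sigma=\Sigma(W_0,\dots,W_{n-1})$. Half-steps fix the position, so
Lemma~\ref{lem:energy} gives $\sum_ka_k\Delta H(W_k)\le\Sigma$. Also
$\bar h^2H(W_k)\le\Sigma$ and $h\sum_ka_k\le64$. With \eqref{eq:equiv} we
conclude that
\[
14\,\Ent(p_n)\le16e^{-nh/64}\,\Ent(p_0)+47c+(15+128)\,\E_\QQ\Sigma .
\]
Dividing by $14$ proves the theorem. \qed

\section{One epoch from a warm start}\label{sec:epoch}

Fix $D\ge d$. In this section a law $\eta$ on $\R^{2d}$ is called
\emph{warm} if $\|\dd\eta/\dd\mu\|_{L^2(\mu)}\le e^{D-d}$. We run one epoch
of Definition~\ref{def:epoch} from $\hat Z_0\sim\eta$, and write
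$\hat\Sigma=\Sigma(\hat W_0,\dots,\hat W_{E-1})$. Recall that a Markov
kernel does not increase the $L^2$ norm of a density taken with respect to
an invariant law, by Jensen's inequality.

\subsection{Moments from invariance}

\begin{lemma}\label{lem:moments}
If $\eta$ is warm, then
$\E\hat\Sigma\le\delta:=4\bar h^2(D+\log E)+23\,l_Hh^3ED^{3/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariance}, the density of $(\hat W_k,\ell_k)$ with
respect to $\bar\mu$ has $L^2$ norm at most $e^{D-d}$. The Cauchy--Schwarz
inequality and \eqref{eq:expH} give
\[
\E e^{H(\hat W_k)/4}\le2^de^{D-d}\le e^D .
\]
By Jensen's inequality,
$\E\max_kH(\hat W_k)\le4\log\sum_k\E e^{H(\hat W_k)/4}\le4(D+\log E)$. Next,
$(y^+)^2\le e^y$ for all real $y$, so $(H(\hat W_k)/4-D)^+$ has $L^2$ norm
at most $1$. Thus $\|H(\hat W_k)\|_{L^2}\le4(D+1)\le8D$, and
$\E H(\hat W_k)^{3/2}\le(8D)^{3/2}\le23D^{3/2}$.
\end{proof}

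\subsection{Conditioning on acceptance}

\begin{proposition}[Explicit conditions]\label{prop:epoch}
Suppose that
\[
\textup{(a)}\quad\delta\le10^{-6},\qquad\qquad
\textup{(b)}\quad Eh\ge64\log(1000D).
\]
Then $\TV(\eta P,\mu)\le\frac18$ for every warm law $\eta$.
\end{proposition}

Note that (a) implies the standing assumption $\bar h\le\frac12$.

\begin{proof}
Let $A$ be the event that all $E$ moves are accepted.

\emph{Rejection.} Suppose that the first rejected move is the one from
$\hat W_n$. Then
$\ell_0-\sum_{k<n}\Delta H(\hat W_k)=\ell_n\le\Delta H(\hat W_n)$. The
earlier moves were accepted, so Lemma~\ref{lem:energy} applies to
$\hat W_0,\dots,\hat W_n$ with unit weights and shows that
$\ell_0\le\hat\Sigma$. By Lemma~\ref{lem:moments}, (a) and Markov's
inequality,
\[
\PP(A^c)\le\PP(\ell_0\le10^{-3})+\PP(\hat\Sigma>10^{-3})\le0.002 .
\]

\emph{Conditioning.} Let $\QQ$ be the conditional law of
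$(\hat Z_0,\xi_0,\xi_0',\dots,\xi_{E-1},\xi_{E-1}')$ given $A$. On $A$ the
adjusted chain obeys the recursion \eqref{eq:obabo}. In the notation of
Theorem~\ref{thm:KL}, with $n=E$, we therefore have
\[
p_E=\Law(\hat Z_E\mid A),\qquad
\E_\QQ\Sigma(W_0,\dots,W_{E-1})=\E[\hat\Sigma\mid A]\le2\delta .
\]
As measures, $\QQ\le(\eta\otimes\varphi^{\otimes2E})/\PP(A)$. By the chain
rule,
\[
c=\KL(\QQ\,\|\,p_0\otimes\varphi^{\otimes2E})
\le\KL(\QQ\,\|\,\eta\otimes\varphi^{\otimes2E})
\le\log\frac1{\PP(A)}\le0.003 .
\]
Also $p_0\le2\eta$, so Jensen's inequality gives
\[
\KL(p_0\|\mu)\le2\log\|\dd p_0/\dd\mu\|_{L^2(\mu)}
\le2(\log2+D-d)\le2D .
\]

\emph{Conclusion.} By Theorem~\ref{thm:KL}, (a) and (b),
\[
\KL(p_E\|\mu)\le4De^{-Eh/64}+0.012+22\delta\le0.02 .
\]
Since $\TV(\eta P,p_E)\le\PP(A^c)$, Pinsker's inequality gives
$\TV(\eta P,\mu)\le0.002+0.1\le\frac18$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proofmain}

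\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$, $\Lambda$ and $N$ be as in the theorem. Since $M_2\ge1$, we have
$D\ge d$ and $\Lambda\ge1$.

\emph{Choice of parameters.} In the normalization $m=1$, put
\[
B=\sqrt\Lambda\,\big(\sqrt{\kappa D}+\sqrt{l_H}\,D^{3/4}\big),\qquad
h=\frac{10^{-6}}B,\qquad E=\Big\lceil\frac{512\Lambda}h\Big\rceil .
\]
Both $\bar h=h\sqrt\kappa$ and $E$ depend only on $\kappa$, $l_H$ and $D$.
We check the conditions of Proposition~\ref{prop:epoch}. Condition (b)
holds because $\log(1000D)\le7+\Lambda\le8\Lambda$. For (a), note that
$Eh\le513\Lambda$. Each of $\kappa$, $l_H$, $D$ and $\Lambda$ is at most
$e^\Lambda$, so $\Lambda B\le2e^{3\Lambda}$ and $\log E\le21+3\Lambda$. Hence
$D+\log E\le25D\Lambda$, and
\[
\delta\le100\,h^2\Lambda\kappa D+23\cdot513\,h^2\Lambda\,l_HD^{3/2}
\le12000\,h^2B^2\le10^{-6}.
\]

\emph{Iteration.} We use the usual submultiplicativity argument for total
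variation, restricted to warm laws. Let $f_j$ be the density of $\nu P^j$
with respect to $\mu$, and let $t_j=\TV(\nu P^j,\mu)$. Since $\mu P=\mu$, the
sequence $t_j$ is nonincreasing and
$\|f_j-1\|_{L^2(\mu)}\le\|f_j\|_{L^2(\mu)}\le M_2$. If $t_j>\varepsilon$,
then
\[
\eta^\pm=t_j^{-1}(f_j-1)^\pm\,\mu
\]
are probability measures whose densities have $L^2(\mu)$ norm at most
$M_2/\varepsilon=e^{D-d}$. So both are warm. Since
$\nu P^j-\mu=t_j(\eta^+-\eta^-)$, Proposition~\ref{prop:epoch} gives
\[
t_{j+1}=t_j\,\TV(\eta^+P,\eta^-P)\le t_j/4 .
\]
If $t_N$ exceeded $\varepsilon$, this would apply to every $j<N$ and give
$t_N\le4^{-N}\le\varepsilon/2$, a contradiction. Hence
$\TV(\nu P^N,\mu)\le\varepsilon$.

\emph{The gradient count.} We have $E\le513\cdot10^6\Lambda B$ and
$N\le3\log(2/\varepsilon)$. The bound on $NE$ follows with
$C_0=2\cdot10^9$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

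\emph{Scope.} Assumption (A2) is used only in Lemma~\ref{lem:energy}.
Condition (b) shows that an epoch need only last a time of order
$m^{-1/2}\log(2D)$, with no dependence on $\kappa$ or $l_H$. We have not
tried to optimize the constants. The lower bound of \cite{BR26} and its
entropy estimate for the unadjusted chain from a point start are separate
results, which we neither use nor reprove.

\emph{Dependence on the dimension.} The restriction $\bar h^2D\lesssim1$
comes from two places: the first term of $\Sigma$, and the last term in
Proposition~\ref{prop:verlet}. In both, a difference is bounded by
discarding its negative terms. We do not know whether keeping those terms
and conditioning on acceptance leads to a comparably short proof of the
$d^{1/4}$ bound of \cite{Obe26}.

\begin{thebibliography}{99}

\bibitem{Aro67} D.~G. Aronson. Bounds for the fundamental solution of a
parabolic equation. \emph{Bull. Amer. Math. Soc.} 73 (1967), 890--896.

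\bibitem{BGL01} S.~G. Bobkov, I.~Gentil and M.~Ledoux. Hypercontractivity
of Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80 (2001),
669--696.

\bibitem{BR26} N.~Bou-Rabee. Persistence Pays: Square-root
condition-number dependence for Metropolis-adjusted kinetic Langevin Monte
Carlo with a non-reversibly updated accept/reject uniform.
arXiv:2610.35781, 2026.

\bibitem{BR26b} N.~Bou-Rabee. Breaking Resonance: Square-root acceleration
for Metropolis-adjusted randomized Hamiltonian Monte Carlo.
arXiv:2611.32322, 2026.

\bibitem{Bre91} Y.~Brenier. Polar factorization and monotone rearrangement
of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44 (1991),
375--417.

\bibitem{CLW23} Y.~Cao, J.~Lu and L.~Wang. On explicit $L^2$-convergence
rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech.
Anal.} 247 (2023), article 90.

\bibitem{CCE09} E.~A. Carlen and D.~Cordero-Erausquin. Subadditivity of the
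entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom.
Funct. Anal.} 19 (2009), 373--405.

\bibitem{CGP16} Y.~Chen, T.~T. Georgiou and M.~Pavon. On the relation
between optimal transport and Schr\"odinger bridges: a stochastic control
viewpoint. \emph{J. Optim. Theory Appl.} 169 (2016), 671--691.

\bibitem{Eva10} L.~C. Evans. \emph{Partial Differential Equations}, 2nd ed.
American Mathematical Society, 2010.

\bibitem{GLR17} I.~Gentil, C.~L\'eonard and L.~Ripani. About the analogy
between optimal transport and minimal entropy. arXiv:1510.08230, 2015.

\bibitem{GT20} N.~Gigli and L.~Tamanini. Benamou--Brenier and duality
formulas for the entropic cost on $RCD^*(K,N)$ spaces. arXiv:1805.06325,
2018.

\bibitem{Gri94} A.~Grigor'yan. Integral maximum principle and its
applications. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 124 (1994),
353--362.

\bibitem{LL26a} B.~Li and J.~Lu. Space-time log-Sobolev inequality and
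hypocoercive hypercontractivity for underdamped Langevin dynamics.
arXiv:2605.25083, 2026.

\bibitem{LL26b} B.~Li and J.~Lu. Space-time HWI inequalities and the
Wasserstein current for kinetic equations. arXiv:2611.04831, 2026.

\bibitem{Lu26} J.~Lu. A sharp hypocoercive entropy decay estimate for
underdamped Langevin dynamics. arXiv:2605.01933, 2026.

\bibitem{Nea20} R.~M. Neal. Non-reversibly updating a uniform $[0,1]$ value
for Metropolis accept/reject decisions. arXiv:2001.11950, 2020.

\bibitem{Nel73} E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.}
12 (1973), 211--227.

\bibitem{Obe26} S.~Oberd\"orster. High-probability uniform mixing via
Dobrushin contraction and accelerated Hamiltonian Monte Carlo.
arXiv:2611.21305, 2026.

\bibitem{OV00} F.~Otto and C.~Villani. Generalization of an inequality by
Talagrand and links with the logarithmic Sobolev inequality. \emph{J.
Funct. Anal.} 173 (2000), 361--400.

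\bibitem{Sal26} J.~Salez. Hyper-contractivity and entropy decay in discrete
time. arXiv:2602.17305, 2026.

\bibitem{Vil03} C.~Villani. \emph{Topics in Optimal Transportation}.
American Mathematical Society, 2003.

\end{thebibliography}
\end{document}
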